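# The nonlocal stochastic Cahn–Hilliard equation with singular potentials: optimal noise and the threshold for reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cornalba proved well-posedness of the convective nonlocal Cahn–Hilliard equation with regular additive noise, for the quartic potential in dimension $d\le3$. We prove well-posedness in every dimension for a class of potentials that includes the quartic, logarithmic and double-obstacle ones. Our condition on the noise is necessary and sufficient. For singular potentials the chemical potential contains a reflection measure. For the logarithmic potential we show that this measure is nontrivial for every nonzero smooth noise and every initial datum. When $F'$ blows up like $(1-|s|)^{-\gamma}$, it vanishes if and only if $\gamma\ge1$.

## 1. Introduction

Let $D\subset\mathbb R^d$ be a bounded, connected, smooth domain. We study
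$$
d\phi+\operatorname{div}(u\phi)\,dt=\Delta\mu\,dt+dW,\qquad \mu=a\phi-J*\phi+F'(\phi),\qquad \phi(0)=\phi_0, \tag{1}
$$
with no-flux boundary conditions. Here $(J*v)(x)=\int_DJ(x-y)v(y)\,dy$ and $a=J*1$. Let $(e_k,\lambda_k)_{k\ge0}$ be the orthonormal eigenfunctions and the eigenvalues of $-\Delta$ with Neumann conditions, with $\lambda_0=0$. Let $q_k$ be the variance of $\langle W(1),e_k\rangle$.

### Previous results

Cornalba [5] proved existence and uniqueness of a strong solution of (1) for $F(s)=s^4/4-s^2/2$. He assumed $d\le 3$, $F''+a\ge c_0>0$, $\phi_0\in H^1$, a bounded solenoidal $u$, and diagonal noise with $\sum_k\lambda_k^{(d-1)/2}q_k<\infty$. He noted that relaxing the growth of $F$ did not seem straightforward. The strongest related results we know are the following.

* **Potentials finite on $\mathbb R$.** Arbitrary growth is treated by Barbu, Da Prato and Röckner [3] for porous media equations, and by Scarpa [17] for the local Cahn–Hilliard equation.
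* **Singular potentials, multiplicative noise.** The local equation is treated in [18, 9, 2], with noise adapted to the constraint $|\phi|\le1$. Martingale solutions of a stochastic nonlocal Cahn–Hilliard–Navier–Stokes system are constructed in [8].
* **Singular potentials, additive noise, $d=1$.** For the local equation with conservative space-time white noise, solutions with reflection measures are constructed in [7, 10, 6], using the explicit invariant measure. In that setting Goudenège [10] showed that reflection is absent for the singularity $s^{-\gamma}$ exactly when $\gamma\ge3$. For trace-class noise and the logarithmic potential, Goudenège and Manca [11] constructed a limit semigroup, but could not characterise the limit as a solution of an SPDE.
* **Abstract theory.** Răşcanu [16] constructed generalised solutions of equations with an autonomous maximal monotone drift, as limits of approximations. The drift is then an abstract process of bounded variation.

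### What is new

1. Theorem 1 solves (1) for singular potentials with additive noise in every dimension. It identifies the nonlinear term as $F'(\phi)$ plus a singular measure with a contact condition, and proves uniqueness in that class. It determines exactly which noises are admissible. It also covers the local equation, and so provides the SPDE formulation missing in [11].
2. Theorem 2 shows that the measure cannot be omitted. In particular, the literal analogue of Cornalba's theorem is false for the logarithmic potential.
3. Theorem 3 shows that the measure vanishes when $F(\pm1)=\infty$. Together, Theorems 2 and 3 give the exact threshold $\gamma=1$ in every dimension.

No invariant measure is used, and the noise may have rank one. For potentials finite on $\mathbb R$, our existence statement is close to what the methods of [3, 17] give. We include that case so that our results contain Cornalba's theorem.

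## 2. Setting and results

Fix $T>0$ and a filtered probability space satisfying the usual conditions. Put $D_t=[0,t]\times\overline D$, and let $\iint$ denote the Lebesgue integral over $D_T$. The norm and inner product of $L^2(D)$ are $\|\cdot\|$ and $(\cdot,\cdot)$.

For $v\in H:=H^1(D)'$, let $\bar v$ be its mean and $v^{(k)}=\langle v,e_k\rangle$. Put
$$
(v,z)_*=\sum_{k\ge1}\lambda_k^{-1}v^{(k)}z^{(k)},\qquad \|v\|_*^2=(v,v)_*.
$$
This is an inner product on the mean-zero subspace $H_0$.

Let $P_\varepsilon=e^{\varepsilon\Delta}$ be the Neumann heat semigroup, which is symmetric and Markovian. Recall that $\lambda_k\asymp k^{2/d}$, that $\|e_k\|_\infty$ grows at most polynomially, and that the $e_k$ span a dense subspace of $C(\overline D)$.

We make the following assumptions throughout.

**(A1)** $J\in W^{1,1}(\mathbb R^d)$ and $u\in L^\infty((0,\infty)\times D;\mathbb R^d)$.

**(A2)** $F(s)=j(s)-\theta s^2/2$, where $j:\mathbb R\to[0,\infty]$ is convex and lower semicontinuous, $j(0)=0$, and $b:=a-\theta\ge c_0>0$. One of the following holds:

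* **(R)** $j$ is finite on $\mathbb R$ and $j(-s)\le C(1+j(s))$;
* **(S)** $(-1,1)\subset\{j<\infty\}\subset[-1,1]$.

**(A3)** $\phi_0$ is $\mathcal F_0$-measurable and $H$-valued. In case (S), $|\phi_0|\le1$ a.e. and $|\bar\phi_0|<1$, almost surely.

**(A4)** $W=\sum_kW^{(k)}e_k$, where each finite family of the $W^{(k)}$ is an $(\mathcal F_t)$-Wiener process with arbitrary covariance. The $q_k$ grow at most polynomially.

The condition $b\ge c_0$ corresponds to Cornalba's $F''+a\ge c_0$. The logarithmic potential has $j$ proportional to $(1+s)\log(1+s)+(1-s)\log(1-s)$. The double obstacle has $j=0$ on $[-1,1]$.

**Definition.** A *solution* is a triple $(\phi,\xi,\nu)$, where $\phi$ is an adapted process with paths in $C([0,T];H)\cap L^2(D_T)$, $\xi$ is a random element of $L^1(D_T)$, and $\nu$ is a random finite signed measure on $D_T$. Almost surely, the following hold.

1. $\xi\in\partial j(\phi)$ a.e., and $\xi\phi\in L^1(D_T)$.
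2. In case (R), $\nu=0$. In case (S), $\nu$ is singular with respect to Lebesgue measure, $|\nu|$ charges no slice $\{t\}\times\overline D$, and
$$
\lim_{\varepsilon\downarrow0}\Big[\int(1-P_\varepsilon\phi)\,d\nu^++\int(1+P_\varepsilon\phi)\,d\nu^-\Big]=0. \tag{2}
$$
3. With $\mu=(b\phi-J*\phi+\xi)\,dx\,dt+\nu$, for all $k\ge0$ and $t\le T$,
$$
\phi^{(k)}(t)+\lambda_k\int_{D_t}e_k\,d\mu=\phi_0^{(k)}+\int_0^t(u\phi,\nabla e_k)\,ds+W^{(k)}(t). \tag{3}
$$

In case (S), $|\phi(t)|\le1$ for every $t$, so both integrands in (2) are nonnegative. For continuous $\phi$, condition (2) says that $\nu^\pm$ is carried by $\{\phi=\pm1\}$. Solutions in the usual sense are those with $\nu=0$.

**Theorem 1 (well-posedness).** *Let $d\ge1$. A solution exists if and only if*
$$
\Sigma:=\sum_{k\ge1}\frac{q_k}{\lambda_k}<\infty,\qquad\text{and, in case (S),}\quad q_0=0. \tag{4}
$$
*Two solutions with the same noise and the same initial mean satisfy, almost surely,*
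$$
\sup_{t\le T}\|\phi(t)-\phi'(t)\|_*^2+\int_0^T\|\phi-\phi'\|^2dt\le C\|\phi_0-\phi_0'\|_*^2, \tag{5}
$$
*with $C$ deterministic. Thus $\phi$ is unique, and $\mu$ is unique up to a spatially constant measure $c(dt)\,dx$.*

*The same holds for the local equation, where $b\phi-J*\phi$ is replaced by $-\Delta\phi-\theta\phi$ with Neumann conditions, $\theta\in\mathbb R$ is arbitrary, and solutions are required to lie in $L^2(0,T;H^1)$.*

For $q_k=\lambda_k^{-s}$, $k\ge1$, condition (4) reads $s>d/2-1$, whereas [5] requires $s>d-1/2$. Necessity refers to the solution class above. The rougher solutions of [6, 7, 10] lie outside it.

The remaining results concern the nonlocal equation under (4). When $W$ is $L^2$-valued, put $\sigma(x)^2=\mathbb E\,W(1,x)^2$.

**Theorem 2 (reflection occurs).** *Assume (S), with $j$ Hölder continuous on $[-1,1]$. Let $W$ be a nonzero Wiener process in $C^2(\overline D)$, and put $O=\{x\in D:\sigma(x)>0\}$. Assume one of the following:*

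* **(H1)** *$j\in C^2(-1,1)$, and $j''(s)\ge c/(1-|s|)$ near $\pm1$ for some $c>0$;*
* **(H2)** *$\operatorname{div}u=0$, and $\Delta J$ is a finite measure.*

*Then every solution has the following properties.*

*(i) If $|\bar\phi_0|\le m_*$ for a constant $m_*<1$, then for each compact $K\subset(0,T)\times O$ and $\alpha\in(0,1)$,*
$$
\mathbb E\,\big|\{(t,x)\in K:\ 1-|\phi|\le\delta\}\big|\le C\delta^\alpha\qquad(\delta>0).
$$

*(ii) $\mathbb P(|\nu|(U)>0)>0$ for every nonempty open $U\subset(0,T)\times O$.*

*(iii) $\mathbb P(|\nu|(D_T)=0)\to0$ as $T\to\infty$.*

The logarithmic potential satisfies (H1). The double obstacle is covered under (H2).

**Theorem 3 (no reflection).** *Let $W$ be $L^2$-valued, with $\sigma\in L^\infty(D)$.*

*(i) In case (S), if $j\in C^1(-1,1)$ and $j(\pm1)=\infty$, then $\nu=0$ almost surely.*

*(ii) Let $I$ be the interior of $\{j<\infty\}$. Suppose that $j\in C^2(I)$, and that $|j'|\to\infty$ and $j''/(j')^2\to0$ at both ends of $I$. If $\phi_0\in L^2$ and $j(\phi_0)\in L^1$ almost surely, then $\nu=0$ and*
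$$
\phi\in C([0,T];L^2)\cap L^2(0,T;H^1),\qquad \mu\in L^2(0,T;H^1)\qquad\text{a.s.}
$$

Cornalba's hypotheses imply $\sigma\in L^\infty$, and the quartic potential satisfies (ii). So Theorems 1 and 3 contain his existence and uniqueness theorem. Theorems 2 and 3 immediately give the following.

**Corollary 4.** *Let $j'(s)=c\,[(1-s)^{-\gamma}-(1+s)^{-\gamma}]$ with $c,\gamma>0$, and let $W$ be a nonzero mean-zero Wiener process in $C^2(\overline D)$. In every dimension and for every initial datum, (1) has a solution with $\nu=0$ if and only if $\gamma\ge1$.*

We do not decide whether reflection occurs when $j$ is bounded but not Hölder continuous on $[-1,1]$.

## 3. Preliminaries

We use three standard results.

**(T1) Variational solutions** [15, Theorems 4.2.4 and 4.2.5 and their proofs]. Let $\mathsf V\subset\mathsf H\subset\mathsf V'$ be a Gelfand triple of separable Hilbert spaces. Let $A(t,\omega,\cdot):\mathsf V\to\mathsf V'$ be progressive and uniformly Lipschitz, with $A(\cdot,\cdot,0)$ bounded and $A+cI$ uniformly strongly monotone for some $c$. For $\mathsf H$-valued Wiener noise and data in $L^2(\Omega;\mathsf H)$, the equation $dX+A(X)dt=dW$ has a unique solution in $L^2(\Omega\times(0,T);\mathsf V)$. It is the weak limit of its Galerkin approximations. Any process in $L^2(0,T;\mathsf V)$ with drift in $L^2(0,T;\mathsf V')$ and such noise is continuous in $\mathsf H$ and satisfies Itô's formula for $\|X\|_{\mathsf H}^2$.

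**(T2) Komlós' theorem** [12]. A bounded sequence in $L^1(\Omega)$ has a subsequence such that the Cesàro means of every further subsequence converge almost surely to the same integrable limit.

**(T3) Convex functionals of measures** [1, Theorem 2.34]. Let $f:\mathbb R\to[0,\infty]$ be proper, convex and lower semicontinuous, with recession function $f^\infty$. Let $w>0$ be continuous on $D_T$. Write $\eta=\xi\,dx\,dt+\nu$ for the Lebesgue decomposition. Then
$$
\eta\mapsto\iint wf(\xi)+\int w\,f^\infty\Big(\frac{d\nu}{d|\nu|}\Big)\,d|\nu|
$$
is convex and sequentially weak* lower semicontinuous.

### The linear part

Put $V=L^2(D)$, let $V_0$ be its mean-zero subspace, and let $\mathcal N=(-\Delta)^{-1}$ on $H_0$. Define
$$
\mathfrak a_t(v,z)=(bv-J*v,z)-(u(t)v,\nabla\mathcal Nz),\qquad v\in V,\ z\in V_0.
$$
This form is bounded. For $v\in V_0$ we have $|(J*v,v)|\le\|\nabla J\|_{L^1}\|v\|\|v\|_*$ and $\|\nabla\mathcal Nv\|=\|v\|_*$. Hence, for some $c_1,c_2>0$,
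$$
\mathfrak a_t(v,v)+c_2\|v\|_*^2\ge c_1\|v\|_V^2\qquad(v\in V_0). \tag{6}
$$

For the local equation take $V=H^1(D)$, and replace $(bv-J*v,z)$ by $(\nabla v,\nabla z)-\theta(v,z)$. Then (6) follows from $\|v\|^2\le\|\nabla v\|\|v\|_*$. In both cases $P_\varepsilon$ is a contraction on $V$ and converges strongly to the identity. Sections 3 and 4 use only these properties, so they treat both equations.

Put $w(t)=e^{-2c_2t}$, $m=\bar\phi_0+\overline W$ and $\eta=\xi\,dx\,dt+\nu$. Equation (3) says that $\phi=m+X$, where $X$ has mean zero and
$$
X^{(k)}(t)=\phi_0^{(k)}+W^{(k)}(t)-\lambda_k\int_0^t\mathfrak a_s(\phi,e_k)\,ds-\lambda_k\int_{D_t}e_k\,d\eta\qquad(k\ge1). \tag{7}
$$

### Two lemmas

Let $j^*\ge0$ be the convex conjugate of $j$. The argument for case (R) in the next lemma follows [3, 14].

**Lemma 5.** *If $v,\xi,j(v),j^*(\xi)\in L^1(D_T)$, then $\xi v\in L^1(D_T)$, and $\int_D\xi P_\varepsilon v\,dx\to\int_D\xi v\,dx$ in $L^1(0,T)$.*

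*Proof.* In case (S) we have $|v|\le1$, and dominated convergence applies.

In case (R), $\int_D\xi P_{2\varepsilon}v=\int_DP_\varepsilon\xi\,P_\varepsilon v$. The inequalities of Young and Jensen give
$$
|P_\varepsilon\xi\,P_\varepsilon v|\le P_\varepsilon\big(j^*(\xi)+j(v)+j(-v)\big).
$$
The right side converges in $L^1(D_T)$, and $P_\varepsilon\xi\,P_\varepsilon v\to\xi v$ in measure. Apply Vitali's theorem. ∎

**Lemma 6.** *Let $\phi=m+X$, with $m$ continuous and $X\in L^2(0,T;V_0)$ almost surely. Suppose that the $X^{(k)}$ are adapted and satisfy (7) for a finite random measure $\eta$, which may charge time slices. Set $X^{(k)}(0-)=\phi_0^{(k)}$. Then*
$$
\begin{aligned}
&\tfrac12w(t)\|P_{\varepsilon/2}X(t)\|_*^2+\int_0^tw\big[\mathfrak a_s(\phi,P_\varepsilon X)+c_2\|P_{\varepsilon/2}X\|_*^2\big]ds+\int_{D_t}w\,P_\varepsilon X(s-)\,d\eta\\
&\qquad=\tfrac12\|P_{\varepsilon/2}\phi_0\|_*^2+\tfrac12\Sigma_\varepsilon\int_0^tw\,ds+\mathcal M_\varepsilon(t)+\mathcal Q_\varepsilon(t),
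\end{aligned} \tag{8}
$$
*where $\Sigma_\varepsilon=\sum_{k\ge1}e^{-\varepsilon\lambda_k}q_k/\lambda_k$ and*
$$
\mathcal M_\varepsilon(t)=\sum_{k\ge1}\frac{e^{-\varepsilon\lambda_k}}{\lambda_k}\int_0^twX^{(k)}dW^{(k)},\qquad
\mathcal Q_\varepsilon(t)=\tfrac12\sum_{0\le s\le t}w(s)\|P_{\varepsilon/2}(X(s)-X(s-))\|_*^2.
$$

*Proof.* Apply Itô's formula for real càdlàg semimartingales to $\frac12w|X^{(k)}|^2$. Multiply by $e^{-\varepsilon\lambda_k}/\lambda_k$ and sum over $k$. The series converge because all terms in (7) grow at most polynomially in $k$, uniformly in $t$, almost surely. ∎

## 4. Proof of Theorem 1

### Uniqueness

Take two solutions with the same mean process and put $z=\phi-\phi'$. Then $z$ satisfies (8) pathwise, with $\eta-\eta'$ in place of $\eta$ and without noise or jump terms.

Since $\xi\phi=j(\phi)+j^*(\xi)$ is integrable, and likewise for the second solution, Lemma 5 applies to all four products. It gives
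$$
\int_{D_t}w(\xi-\xi')P_\varepsilon z\,dx\,ds\to\int_{D_t}w(\xi-\xi')z\,dx\,ds\ge0.
$$
By (2), $\int_{D_t}wP_\varepsilon\phi\,d\nu\to\int_{D_t}w\,d|\nu|$, whereas $\int_{D_t}wP_\varepsilon\phi'\,d\nu\le\int_{D_t}w\,d|\nu|$. The same holds with the solutions exchanged. Hence
$$
\liminf_{\varepsilon\downarrow0}\int_{D_t}wP_\varepsilon z\,d(\nu-\nu')\ge0.
$$
Letting $\varepsilon\downarrow0$ in (8) and using (6) proves (5).

If $\phi=\phi'$, then $\mu-\mu'$ annihilates $1_{[0,t]}e_k$ for all $t$ and all $k\ge1$. So it has the form $c(dt)\,dx$.

### Necessity of (4)

In case (S), a solution satisfies $|\overline W(T)|\le2$ almost surely, which forces $q_0=0$.

Suppose that a solution exists and $\Sigma=\infty$. In (8) at $t=T$ we have $\mathcal Q_\varepsilon=0$. By Lemma 5 and the finiteness of $\nu$, the left side stays bounded almost surely as $\varepsilon\downarrow0$. By Cauchy–Schwarz,
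$$
[\mathcal M_\varepsilon]_T\le\Sigma_\varepsilon\int_0^T\|X\|_*^2\,dt.
$$
Thus $\mathcal M_\varepsilon(T)/\Sigma_\varepsilon\to0$ in probability. Dividing (8) by $\Sigma_\varepsilon\to\infty$ gives $\int_0^Tw=0$, a contradiction.

### Existence

Assume (4), so that $W$ is an $H$-valued Wiener process.

**Step 0: localisation.** Let $m_N=N$ in case (R) and $m_N=1-1/N$ in case (S). Put $\Omega_N=\{\|\phi_0\|_*\le N,\ |\bar\phi_0|\le m_N\}$. Stop $m$ when $|m|$ reaches $m_N$, and multiply both $m$ and $\phi_0$ by $1_{\Omega_N}$.

These changes do nothing on the events $\Omega_N\cap\{\sup_{t\le T}|m|<m_N\}$, which increase to a set of full measure. The uniqueness proof is pathwise, so solutions of (7) for the modified data patch together to an adapted solution. We may therefore assume that $\|\phi_0\|_*$ is bounded and that $m$ is continuous and adapted, with
$$
m(0)=\bar\phi_0,\qquad |m|\le m_*,\qquad [-m_*,m_*]\subset\operatorname{int}\{j<\infty\}. \tag{9}
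$$

**Step 1: approximation.** Let $R_n=(1+n^{-1}\partial j)^{-1}$ and $\beta_n=n(1-R_n)$. Then $\beta_n$ is nondecreasing and Lipschitz, $\beta_n(0)=0$, and $\beta_n(s)\in\partial j(R_ns)$.

By (6) and (T1) in the triple $V_0\subset H_0\subset V_0'$, equation (7) has a solution $\phi_n=m+X_n$ with $\eta=\xi_n\,dx\,dt$ and $\xi_n=\beta_n(\phi_n)$.

On $\mathcal X=L^2(\Omega\times(0,T);V_0)\times L^2(\Omega;H_0)$ define
$$
\mathcal E(X,Y)=\tfrac12w(T)\,\mathbb E\|Y\|_*^2+\mathbb E\int_0^Tw\big[\mathfrak a_t(m+X,X)+c_2\|X\|_*^2\big]dt.
$$
This is a continuous coercive quadratic form plus a bounded linear functional. With $\mathcal E_n=\mathcal E(X_n,X_n(T))$, Itô's formula gives
$$
\mathcal E_n+\mathbb E\iint w\,\xi_nX_n=\mathcal R:=\tfrac12\mathbb E\|\phi_0\|_*^2+\tfrac12\Sigma\int_0^Tw. \tag{10}
$$
Moreover,
$$
\xi_nX_n=j(R_n\phi_n)+j^*(\xi_n)-m\xi_n+\xi_n^2/n,\qquad j^*(y)-my\ge c|y|-C. \tag{11}
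$$
The inequality follows from (9) and $j^*(y)\ge(m\pm c)y-j(m\pm c)$, with $c>0$ small. Hence $(X_n,X_n(T))$ is bounded in $\mathcal X$, and
$$
\mathbb E\iint\big(|\xi_n|+\xi_n^2/n\big)\le C. \tag{12}
$$
In particular, $\phi_n-R_n\phi_n=\xi_n/n\to0$ in $L^2(\Omega\times D_T)$.

**Step 2: a limit.** Pass to a subsequence along which $(X_n,X_n(T))\rightharpoonup(X,Y)$ in $\mathcal X$ and $\mathcal E_n\to\mathcal E_\infty$. Then $\mathcal E(X,Y)\le\mathcal E_\infty$. Put $\phi=m+X$.

Apply (T2) and a diagonal argument to $\iint|\xi_n|$ and to $\iint\xi_n\psi$, for $\psi$ in a countable dense subset of $C(D_T)$. Then apply the Banach–Saks theorem in $\mathcal X$. We obtain a subsequence with two properties:

* the Cesàro means of $\xi_n$ converge weak*, almost surely, to a random measure $\eta$ with $\mathbb E|\eta|(D_T)<\infty$;
* the Cesàro means of $(X_n,X_n(T))$ and of $R_n\phi_n$ converge strongly to $(X,Y)$ and $\phi$.

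Along a subsequence of the means, the latter convergences also hold almost surely.

Equation (7) is affine in $(X,\eta)$. It therefore passes to the limit in the sense of distributions in $t$, and also at $t=T$. Use its right side to define $X^{(k)}(t)$ for every $t$. This version is càdlàg and satisfies $X(T)=Y$. It is adapted, because $X$ is progressive and the filtration is right-continuous. So Lemma 6 applies.

Let $\eta=\xi\,dx\,dt+\nu$ be the Lebesgue decomposition. Put $\Gamma=1$ in case (S) and $\Gamma=\infty$ in case (R), with $\infty\cdot0=0$. Then $(j^*)^\infty(y)=\Gamma|y|$. Define
$$
\mathcal G(\phi,\eta)=\iint w\,\big(j(\phi)+j^*(\xi)\big)+\Gamma\int w\,d|\nu|-\int wm\,d\eta.
$$
By (T3) and (11), $\mathcal G$ is convex, lower semicontinuous for the convergences above, and bounded below by a deterministic constant. By (10) and (11), $\mathbb E\,\mathcal G(R_n\phi_n,\xi_n)\le\mathcal R-\mathcal E_n$. Taking Cesàro means and using Fatou's lemma gives
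$$
\mathbb E\,\mathcal G(\phi,\eta)\le\mathcal R-\mathcal E_\infty. \tag{13}
$$
In particular $j(\phi),j^*(\xi)\in L^1(D_T)$ almost surely. In case (R), $\nu=0$. In case (S), $|\phi|\le1$ a.e., so $|P_\varepsilon\phi(s-)|\le1$ for every $s\in[0,T]$.

**Step 3: identification.** Put
$$
\mathcal D_\varepsilon=\mathcal G(\phi,\eta)-\int wP_\varepsilon X(s-)\,d\eta+\mathcal Q_\varepsilon(T).
$$
Then
$$
\mathcal D_\varepsilon=\iint w\big[j(\phi)+j^*(\xi)-\xi P_\varepsilon\phi\big]+\Big[\int w\,d|\nu|-\int wP_\varepsilon\phi(s-)\,d\nu\Big]+\mathcal Q_\varepsilon(T). \tag{14}
$$
All three terms are nonnegative. For the first, use Young's inequality and $\int_Dj(P_\varepsilon\phi)\le\int_Dj(\phi)$.

By the inequalities of Doob and Cauchy–Schwarz,
$$
\sum_{k\ge1}\lambda_k^{-1}\,\mathbb E\sup_{t\le T}\Big|\int_0^twX^{(k)}dW^{(k)}\Big|\le2\Big(\Sigma\;\mathbb E\int_0^T\|X\|_*^2\Big)^{1/2}<\infty.
$$
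So $\mathcal M_\varepsilon$ converges uniformly in $t$, almost surely and in $L^1(\Omega)$, to a continuous centred martingale. By (8), $\mathcal D_\varepsilon$ converges almost surely to some $\mathcal D\ge0$. Using (13),
$$
\mathbb E\mathcal D=\mathbb E\,\mathcal G(\phi,\eta)+\mathcal E(X,Y)-\mathcal R\le\mathcal E(X,Y)-\mathcal E_\infty\le0.
$$
Thus $\mathcal E(X,Y)=\mathcal E_\infty$, and each term of (14) tends to zero almost surely. This has three consequences.

* By Lemma 5, $j(\phi)+j^*(\xi)=\xi\phi$ a.e. Hence $\xi\in\partial j(\phi)$ and $\xi\phi\in L^1$.
* The quantity $\mathcal Q_\varepsilon(T)$ increases as $\varepsilon\downarrow0$, so it is zero. Hence the $X^{(k)}$ have no jumps, including at $t=0$.
* The second term then gives (2).

Since there are no jumps, the restriction of $\nu$ to a slice $\{t\}\times\overline D$ annihilates every $e_k$ with $k\ge1$. It therefore equals $c\,dx$ for a constant $c$. Condition (2) on that slice gives $c\,m(t)=|c|$. As $|m|<1$ in case (S), we get $c=0$.

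Finally, let $\varepsilon\downarrow0$ in (8). By Lemma 5 and (2), every term other than the first converges to a continuous function of $t$. So $\|X(t)\|_*$ is finite and continuous. The coordinates of $X$ are continuous too, so $X\in C([0,T];H_0)$. This proves Theorem 1. ∎

Weak convergence together with $\mathcal E_n\to\mathcal E(X,Y)$ implies strong convergence in $\mathcal X$. By uniqueness, the whole sequence satisfies, under the localisation of Step 0,
$$
\phi_n\to\phi\quad\text{in }L^2(\Omega\times D_T). \tag{15}
$$

## 5. The approximate equation for function-valued noise

From now on we consider the nonlocal equation, localised as in Step 0. We assume that $W$ is $L^2$-valued, that $\sigma\in L^\infty$, and that $\|\phi_0\|$ is bounded. In case (R) the mean of the noise has been stopped. This only replaces $\sigma$ below by a bounded process.

Note that $a\in W^{1,\infty}(D)$. Put
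$$
\mathbf g(v)=v(\nabla a-u)-\nabla J*v,\qquad \mathbf g_n=\mathbf g(\phi_n),\qquad \mathbf F_n=(\beta_n'(\phi_n)+b)\nabla\phi_n+\mathbf g_n.
$$
The linear map $\mathbf g$ is bounded on $L^2$ and on $L^\infty$.

Apply Itô's formula to the squared $L^2$ norm of the Galerkin approximations in the basis $(e_k)$. Since $\beta_n'\ge0$ and $b\ge c_0$, Gronwall's lemma and weak lower semicontinuity give
$$
\sup_n\mathbb E\int_0^T\|\phi_n\|_{H^1}^2\,dt<\infty. \tag{16}
$$
Thus $d(\phi_n,z)=-(\mathbf F_n,\nabla z)\,dt+(z,dW)$ for $z\in H^1$.

For $S\in C^2(\mathbb R)$ with $S''$ bounded and $\psi\in C^1(\overline D)$, we have
$$
d(S(\phi_n),\psi)=-\big(\mathbf F_n,\nabla[S'(\phi_n)\psi]\big)dt+\tfrac12(S''(\phi_n)\sigma^2,\psi)\,dt+(S'(\phi_n)\psi,dW). \tag{17}
$$
To see this, apply the finite-dimensional Itô formula to the spectral projections of $\phi_n$ and pass to the limit. This is justified because $v\mapsto S'(v)\psi$ is continuous on $H^1$ and has linear growth.

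Completing the square also gives
$$
\mathbf F_n\cdot\nabla\phi_n\ge-\frac{|\mathbf g_n|^2}{4(\beta_n'(\phi_n)+c_0)}. \tag{18}
$$

## 6. Proof of Theorem 2

We change the probability measure so that the noise acquires a drift of size $M$. Since $|\phi|\le1$, the chemical potential must have mass of order $M$ to balance this drift. We show that $\xi$ contributes only $O(M^\gamma)$ with $\gamma<1$, so $\nu$ must supply the rest.

By conditioning on an event of $\mathcal F_0$, we may assume $|\bar\phi_0|\le m_*<1$. Constants in this section depend on $\phi_0$ only through $m_*$, and on $u$ only through $\|u\|_\infty$. They never depend on $M$.

### 6.1 Change of measure

Fix $\psi\in C_c^\infty(D)$ such that $B_t=(W_t,\psi)$ is a standard Brownian motion. It can be chosen with support in any given ball in $O$. Put $f=\mathbb E[B_1W_1]\in C^2(\overline D)$. For $M\ge0$ define
$$
d\mathbb P^M=e^{MB_T-M^2T/2}\,d\mathbb P,\qquad Z_t=W_t-Mtf,\qquad M_1=1+M.
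$$
By Girsanov's theorem, $Z$ is an $(\mathcal F_t)$-Wiener process on $[0,T]$ under $\mathbb P^M$, with the law that $W$ has under $\mathbb P$.

Put $Y_n=M_1+\|\xi_n\|_{L^1(D)}+\|\phi_n\|^2$. Repeat (10) and (11) under $\mathbb P^M$, stopping first if necessary. The only new integrand is $wM(f,X_n)_*$. Since $|\phi_n|\le1+|\xi_n|/n$,
$$
M|(f,X_n)_*|\le CM\Big(1+\frac{\|\xi_n\|}n\Big)\le CM+\frac{\|\xi_n\|^2}{2n}+\frac{CM^2}n.
$$
The middle term is absorbed by (11). Therefore
$$
\limsup_{n\to\infty}\mathbb E^M\int_0^TY_n\,dt\le CM_1. \tag{19}
$$
Write $\rho_n=1+\phi_n$ and $\rho=1+\phi\ge0$. The density of $\mathbb P^M$ is square integrable, so (15) gives $\rho_n\to\rho$ in $L^1(\mathbb P^M\otimes dt\otimes dx)$.

### 6.2 A pathwise comparison with the noise

Fix a smooth convex function $g$ with $g=0$ on $(-\infty,0]$ and $g'=1$ on $[1,\infty)$. Then $(y-1)_+\le g(y)\le y_+$.

Let $\delta>0$, let $L\ge1$ be an integer, and let $1\le\Lambda\le L$. Put $r=L\delta$ and $h=r^2$. For $h\le t\le T$ define
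$$
G_t=\big\{\|Z_s-Z_{s'}\|_{C^2}\le\Lambda r\ \text{ for all }s,s'\in[t-h,t]\big\}.
$$
Brownian scaling and Fernique's theorem give $\mathbb P^M(G_t^c)\le Ce^{-c\Lambda^2}$.

The next lemma is an entropy inequality in the spirit of Kruzhkov [13]. It involves $\xi_n$ only through its $L^1$ norm. It is pathwise, so the weight $\chi$ may depend on the future of the noise.

**Lemma 7.** *For $n\ge n_0(\Lambda r)$, almost surely on $G_t$, the following holds for all $s\in[t-h,t]$, $\ell\in[0,4\Lambda r]$ and $0\le\chi\in C_c^2(D)$:*
$$
\int_D\chi\,g\Big(\frac{\ell+Z_t-Z_s-\rho_n(t)}\delta\Big)\le\int_D\chi\,g\Big(\frac{\ell-\rho_n(s)}\delta\Big)+\frac{CL^4\|\chi\|_{C^2}}\delta\int_{t-h}^tY_n. \tag{20}
$$

*Proof.* For $\tau\in[s,t]$, let $\Phi(\tau)$ be the left side of (20) with $\tau$ in place of $t$. Put
$$
p(x,v)=\chi(x)\,g'\Big(\frac{\ell+Z_\tau(x)-Z_s(x)-1-v}\delta\Big),\qquad A=L^4\|\chi\|_{C^2}.
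$$
Since $\Lambda r/\delta\le L^2$,
$$
|p|+|\nabla_xp|+|\Delta_xp|\le CA,\qquad -C\|\chi\|_\infty/\delta\le\partial_vp\le0.
$$
The paths of $\rho_n-Z$ lie in $L^2(0,T;H^1)\cap H^1(0,T;H)$. The deterministic chain rule gives
$$
\delta\,\Phi'=\int_D\mathbf F_n\cdot\nabla_xp+\int_D\partial_vp\;\mathbf F_n\cdot\nabla\phi_n-M\int_Dfp,
$$
where $p$ and its derivatives are evaluated at $(x,\phi_n)$. It suffices to bound each term above by $CAY_n$. This is clear for the last term.

*The first term.* The contribution of $\mathbf g_n$ is at most $CA\|\phi_n\|$. By the divergence theorem, the rest equals
$$
-\int_D\int_0^{\phi_n(x)}\operatorname{div}_x\big[(\beta_n'(v)+b(x))\nabla_xp(x,v)\big]\,dv\,dx.
$$
Since $\beta_n'\ge0$ and $\beta_n(0)=0$, this is at most $CA(\|\xi_n\|_{L^1}+\|\phi_n\|_{L^1})$.

*The second term under (H1).* Where $\partial_vp\ne0$ we have $v\le-1+5\Lambda r$. We claim that for such $v$ and large $n$,
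$$
\beta_n'(v)+c_0\ge\frac c{\Lambda r}.
$$
This is trivial if $\Lambda r$ exceeds a fixed small constant. Otherwise, for large $n$ we have $R_nv\le-1+6\Lambda r$ and $1/n\le\Lambda r$. The claim then follows from (H1) and $1/\beta_n'(v)=1/n+1/j''(R_nv)$.

By (18), the second term is thus at most $C\|\chi\|_\infty(\Lambda r/\delta)\|\mathbf g_n\|^2\le CA\|\phi_n\|^2$.

*The second term under (H2).* Since $\partial_vp\le0$, it is at most $\int_D\partial_vp\;\mathbf g_n\cdot\nabla\phi_n$. For $\Psi(x,v)$ compactly supported in $x$, integration by parts gives
$$
\int_D\partial_v\Psi(x,\phi_n)\,\mathbf z\cdot\nabla\phi_n=-\int_D\big(\Psi(x,\phi_n)\operatorname{div}\mathbf z+\nabla_x\Psi(x,\phi_n)\cdot\mathbf z\big).
$$
We apply this to the two parts of $\mathbf g_n$.

* Take $\mathbf z=\nabla J*\phi_n$ and $\Psi=p$. By (H2), $\|\mathbf z\|+\|\operatorname{div}\mathbf z\|\le C\|\phi_n\|$.
* Take $\mathbf z=\nabla a-u$ and $\Psi=vp-\int_0^vp(x,v')\,dv'$. Then $\partial_v\Psi=v\,\partial_vp$ and $|\Psi|+|\nabla_x\Psi|\le CA|v|$. By (H2), $\mathbf z$ and $\operatorname{div}\mathbf z$ are bounded.

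Both contributions are at most $CA\|\phi_n\|$. Integrating in $\tau$ proves (20). ∎

### 6.3 The occupation estimate

Put $\pi_K(\delta)=\mathbb E^M|\{(t,x)\in K:\rho\le\delta\}|$.

**Proposition 8.** *For each compact $K\subset(0,T)\times O$ and $\alpha\in[0,1)$ there is $C$ such that*
$$
\pi_K(\delta)\le C(M_1\delta)^\alpha\qquad\text{for all }\delta>0,\ M\ge0. \tag{21}
$$
*The same holds with $1-\phi$ in place of $\rho$.*

*Proof.* The last assertion follows by replacing $\phi,W,\psi,j(s)$ with $-\phi,-W,-\psi,j(-s)$.

We may take $K=[t_1,t_2]\times E$. Choose $\chi\in C_c^\infty(O)$ with $1_E\le\chi\le1$, and put $K'=[t_1/2,t_2]\times\operatorname{supp}\chi$. We first show that, whenever $h\le t_1/2$,
$$
\pi_K(\delta)\le\frac CL\,\pi_{K'}(4\Lambda L\delta)+CL^{13}M_1\delta+Ce^{-c\Lambda^2}. \tag{22}
$$

*A random weight.* Let $\vartheta:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,3]$ and to $0$ on $[4,\infty)$. Put $s_i=t-i\delta^2$ for $1\le i\le L^2$, so that the last point is $t-h$. Define
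$$
\chi_t=\chi\prod_{i=1}^{L^2}\vartheta\Big(\frac{Z_t-Z_{s_i}}\delta\Big).
$$
On $G_t$ we have $\|\chi_t\|_{C^2}\le CL^8$. Under $\mathbb P^M$, the weight $\chi_t$ is independent of $\mathcal F_{t-h}$. We claim that
$$
\mathbb E^M\chi_t(x)\le C/L. \tag{23}
$$
Let $(\mathsf S_i)$ be a standard Gaussian random walk. Sparre Andersen's theorem gives $\mathbb P(\mathsf S_1,\dots,\mathsf S_N\le0)=\binom{2N}N4^{-N}\le N^{-1/2}$. Conditioning on the first step shows that, for $y\ge0$,
$$
\mathbb P(\mathsf S_1\le-y)\;\mathbb P\big(\max_{1\le i\le N}\mathsf S_i\le y\big)\le(N+1)^{-1/2}.
$$
Take $N=L^2$ and $y=4/\min_{\operatorname{supp}\chi}\sigma$. This proves (23).

*Proof of (22).* Suppose that $G_t$ occurs, $x\in E$ and $\rho(t,x)\le\delta$. Either $(Z_t-Z_{s_i})(x)>3\delta$ for some $i$, or $\chi_t(x)=1$. Since $g(2)\ge1$ and $g(3\Lambda L-1)\ge\Lambda L$, on $G_t$ we have
$$
1_E1_{\{\rho(t)\le\delta\}}\le\sum_{i=1}^{L^2}\chi\,g\Big(\frac{Z_t-Z_{s_i}-\rho(t)}\delta\Big)+\frac{\chi_t}{\Lambda L}\,g\Big(\frac{4\Lambda r+Z_t-Z_{t-h}-\rho(t)}\delta\Big).
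$$
Multiply by $1_{G_t}$, integrate over $[t_1,t_2]\times D$, and take $\mathbb E^M$. Each term on the right is the limit of the same expression with $\rho_n$, to which (20) applies. To bound the errors, use (19), $h/\delta=L^2\delta$, and $\int_{t_1}^{t_2}\int_{t-h}^tY_n\le h\int_0^TY_n$.

For the terms in the sum take $\ell=0$. Since $g(-\rho/\delta)=0$, only the errors remain. Their total is at most $CL^8M_1\delta$.

For the last term take $\ell=4\Lambda r$ and the weight $\chi_t$. The error is at most $CL^{13}M_1\delta$. Since $\rho\ge0$,
$$
g\big((4\Lambda r-\rho)/\delta\big)\le4\Lambda L\,1_{\{\rho\le4\Lambda r\}}.
$$
By independence and (23), the main term is therefore at most
$$
4\,\mathbb E^M\int_{t_1}^{t_2}\!\!\int_D\chi_t\,1_{\{\rho(t-h)\le4\Lambda r\}}\,dx\,dt\le\frac CL\,\pi_{K'}(4\Lambda r).
$$
Adding the contribution of $G_t^c$ proves (22).

*Iteration.* Call $\alpha\in[0,1)$ *admissible* if (21) holds for every $K$. Clearly $0$ is admissible. Suppose that $\alpha$ is admissible, and put $y=M_1\delta$. Since $\pi_K\le|K|$, only small $y$ matters. Choose
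$$
\kappa=\frac{1-\alpha}{14},\qquad L=\lceil y^{-\kappa}\rceil,\qquad\Lambda=\log(1/y).
$$
For small $y$ we have $1\le\Lambda\le L$ and $h\le(Ly)^2\le t_1/2$. Since $1-13\kappa=\alpha+\kappa$, estimate (22) gives
$$
\pi_K(\delta)\le C\Lambda\,y^{\alpha+\kappa(1-\alpha)}+Cy^{\alpha+\kappa}+Ce^{-c\Lambda^2}.
$$
So every nonnegative exponent below $\alpha+(1-\alpha)^2/14$ is admissible. The supremum of the admissible exponents is therefore $1$. ∎

Taking $M=0$ proves Theorem 2(i).

### 6.4 The reflection measure is nontrivial

Convexity and Hölder continuity of $j$ give $\gamma\in(0,1)$ such that $|y|\le C(1-|s|)^{-\gamma}$ whenever $|s|<1$ and $y\in\partial j(s)$.

Choose $K=[t_1,t_2]\times E\subset U$, with $E$ a closed ball, and take $\psi$ supported in $E$. Put
$$
\mathcal I=\int_K(1-|\phi|)^{-\gamma}\,dx\,dt.
$$
Proposition 8 with $\alpha\in(\gamma,1)$ gives
$$
\mathbb E^M\mathcal I\le|K|M_1^\gamma+C\int_{M_1^\gamma}^\infty\big(M_1y^{-1/\gamma}\big)^\alpha dy\le CM_1^\gamma. \tag{24}
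$$
In particular $|\phi|<1$ a.e. on $K$, and $\int_K|\xi|\le C\mathcal I$.

The eigenfunction expansion of $\psi$ converges in $C^2(\overline D)$, so (3) may be tested with $\psi$. Since $|\phi|\le1$, this gives
$$
B_{t_2}-B_{t_1}\le C_0\big(1+\mathcal I+|\nu|(K)\big)
$$
with $C_0$ deterministic. Hence $|\nu|(K)>0$ on the event
$$
\mathcal A=\{B_{t_2}-B_{t_1}>C_0(1+\mathcal I)\}.
$$
Under $\mathbb P^M$, the increment $B_{t_2}-B_{t_1}$ is Gaussian with mean $M(t_2-t_1)$ and variance $t_2-t_1$. By (24), $\mathbb P^M(\mathcal A)\ge1/2$ for some large $M$. Cauchy–Schwarz then gives
$$
\mathbb P(\mathcal A)\ge p_0:=\tfrac14e^{-M^2T}>0.
$$
This proves (ii).

For (iii), uniqueness defines $\phi$ on $[0,\infty)$. Apply the preceding argument with horizon $1$ to the solution restarted at an integer time $i$, conditioned on an arbitrary event of $\mathcal F_i$ of positive probability. The mean is conserved, so $p_0$ does not depend on $i$ or on that event. We obtain events $\mathcal A_i\in\mathcal F_{i+1}$ with $\mathbb P(\mathcal A_i\mid\mathcal F_i)\ge p_0$, on each of which $\nu$ is nonzero on $(i,i+1)\times D$. For a general initial datum it follows that
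$$
\mathbb P(|\nu|(D_T)=0)\le\mathbb P(|\bar\phi_0|>m_*)+(1-p_0)^{\lfloor T\rfloor}.
$$
Let $T\to\infty$ and then $m_*\uparrow1$. ∎

## 7. Proof of Theorem 3

By Step 0 it suffices to treat localised data. In part (ii) we add the condition $\|\phi_0\|+\int_Dj(\phi_0)\le N$ to the definition of $\Omega_N$.

### Part (i)

The argument resembles the proof that a Bessel process of dimension greater than one needs no reflection term. We truncate near $\pm1$ and show that the Itô correction disappears.

Since $\partial j(\pm1)=\emptyset$, we have $|\phi|<1$ a.e. and $\xi=j'(\phi)$. By Step 2 of Section 4, $\mathbb E\iint|\xi|<\infty$. Put $\pi_\pm(r)=\mathbb E|\{(t,x):1\mp\phi\le r\}|$. We claim that
$$
\liminf_{r\downarrow0}\pi_\pm(r)/r=0. \tag{25}
$$
Otherwise, say, $\pi_+(r)\ge cr$ on $(0,1]$. Then
$$
\mathbb E\iint\xi_+=\int_0^1\pi_+(1-s)\,dj'(s)\ge c\int_0^1(1-s)\,dj'(s)=c\int_0^1j'(s)\,ds=\infty,
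$$
a contradiction.

For $r_\pm\in(0,1/4)$ put $\omega=\sum_\pm\big(r_\pm+\pi_\pm(2r_\pm)/r_\pm\big)$. Choose a smooth $S$ with $S(0)=0$ and $0\le S'\le1$ such that:

* $S'=1$ on $[-1+2r_-,\,1-2r_+]$;
* $S'=0$ outside $[-1+r_-,\,1-r_+]$;
* $|S''|\le2/r_\pm$ on the respective transition intervals.

Define $\widetilde S$ by $\widetilde S''=|S''|$ and $\widetilde S(0)=\widetilde S'(0)=0$. Then $\widetilde S\ge0$, and $\widetilde S\le4(r_++r_-)$ on $[-1,1]$.

Apply (17) to $\widetilde S$ with $\psi=1$, and take expectations. By (18),
$$
|\mathbf F_n\cdot\nabla\phi_n|\le\mathbf F_n\cdot\nabla\phi_n+|\mathbf g_n|^2/(2c_0).
$$
Moreover, $\mathbf g_n\to\mathbf g(\phi)$ in $L^2(\Omega\times D_T)$, and $\mathbf g(\phi)$ and $\sigma$ are bounded. Hence
$$
\limsup_n\,\mathbb E\iint|S''(\phi_n)|\big(|\mathbf F_n\cdot\nabla\phi_n|+\sigma^2\big)\le C(r_++r_-)+C\,\mathbb E\iint|S''(\phi)|\le C\omega. \tag{26}
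$$

Now apply (17) to $S$ with $\psi=e_k$. Put $\Theta_n(v)=\int_0^vS'\,d\beta_n$, so that
$$
(S'(\phi_n)\nabla\xi_n,\nabla e_k)=\lambda_k(\Theta_n(\phi_n),e_k).
$$
Since $\beta_n\to j'$ locally uniformly on $(-1,1)$, the functions $\Theta_n$ converge uniformly to $\Theta(v)=\int_0^vS'\,dj'$.

The terms containing $S''$ are controlled by (26). By (15) and (16), the other terms converge weakly in $L^1(\Omega\times(0,T))$. Thus
$$
\begin{aligned}
&(S(\phi(t))-S(\phi_0),e_k)+\lambda_k\int_0^t(\Theta(\phi),e_k)\,ds\\
&\qquad+\int_0^t\big(S'(\phi)[b\nabla\phi+\mathbf g(\phi)],\nabla e_k\big)ds-\int_0^t(S'(\phi)e_k,dW)
\end{aligned}
$$
has norm at most $C_k\omega$ in $L^1(\Omega\times(0,T))$.

By (25) we can let $r_\pm\to0$ with $\omega\to0$. Then $S(\phi)\to\phi$, $S'(\phi)\to1$ and $\Theta(\phi)\to\xi$ a.e., with $|\Theta(\phi)|\le|\xi|$. By dominated convergence, (3) holds with $\nu$ omitted.

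Comparing with (3) shows that $\nu=c(dt)\,dx$. Condition (2) now reads $|\nu|(D_T)=\bar\phi_0\,\nu(D_T)$. Since $|\bar\phi_0|<1$, we conclude that $\nu=0$. ∎

### Part (ii)

In case (S), the hypotheses give $1/|j'(s)|=o(1-|s|)$ near $\pm1$. So $j(\pm1)=\infty$, and $\nu=0$ by part (i). In case (R), $\nu=0$ by definition. By (16), $\phi\in L^2(0,T;H^1)$. It remains to estimate $\xi$.

For each $\epsilon>0$,
$$
\beta_n'\le j''\circ R_n\le\epsilon\beta_n^2+C_\epsilon.
$$
Let $\zeta=T\wedge\inf\{t:\|X_n(t)\|_*\ge L\}$. Stopping the computation (10) at $\zeta$ gives $\mathbb P(\zeta<T)\le C/L^2$, uniformly in $n$.

For $t<\zeta$, (11) gives
$$
c\|\xi_n\|_{L^1}-C\le(\xi_n,X_n)\le L\|\nabla\xi_n\|.
$$
Poincaré's inequality then yields $\|\xi_n\|^2\le C_L(1+\|\nabla\xi_n\|^2)$.

Apply (17) with $\psi=1$ and $S(v)=\int_0^v\beta_n$, which satisfies $0\le S\le j$. Since $\nabla\xi_n\cdot\nabla\phi_n\ge0$,
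$$
\tfrac12\,\mathbb E\int_0^\zeta\|\nabla\xi_n\|^2dt\le C_\epsilon+C\epsilon\,\mathbb E\int_0^\zeta\|\xi_n\|^2dt.
$$
Choose $\epsilon$ small, depending on $L$. Then $\mathbb E\int_0^\zeta\|\xi_n\|_{H^1}^2\,dt\le C_L'$, uniformly in $n$. So $\|\xi_n\|_{L^2(0,T;H^1)}$ is bounded in probability.

Along a subsequence, $\xi_n=j'(R_n\phi_n)\to j'(\phi)=\xi$ a.e. By Fatou's lemma, $\liminf_n\|\xi_n\|_{L^2(0,T;H^1)}<\infty$ almost surely along this subsequence. Hence $\xi$, and therefore $\mu$, lies in $L^2(0,T;H^1)$ almost surely.

The drift of $\phi$ now lies in $L^2(0,T;H)$. After stopping, (T1) in the triple $H^1\subset L^2\subset H$ gives $\phi\in C([0,T];L^2)$. ∎
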